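\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\cz}{Calder\'on--Zygmund\ }

\begin{document}

\title{A rearrangement proof of the $L^2$ bump theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two weight bump theorem of Nazarov, Reznikov,
Treil and Volberg for \cz operators. The weights are removed by the
Cauchy--Schwarz inequality for decreasing rearrangements, after which only the
classical unweighted weak type $(1,1)$ estimates are needed.
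\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $v$, $w$ be weights on $\R^d$, that is, measurable functions with values in
$[0,\infty)$, and let $M_\varphi$ denote multiplication by $\varphi$. One would
like a condition on the size of $v$ and $w$ which makes
$M_{v^{1/2}}TM_{w^{1/2}}$ bounded in $L^2$ for every \cz operator $T$.

The first candidate is $\sup_I\La v\Ra_I\La w\Ra_I<\infty$, where
$\La\,\cdot\,\Ra_I$ is the average over a cube $I$. This condition is too weak,
so one ``bumps'' the averages, replacing them by larger norms. Neugebauer
\cite{N} showed that $L^{1+\varepsilon}$ norms are enough. The bump conjecture
of Cruz-Uribe and P\'erez asserted that so are the norms of any Orlicz spaces
$L^\Phi$ with $\int^\infty dt/\Phi(t)<\infty$.

The conjecture was settled independently by Lerner \cite{Le1} and by Nazarov,
Reznikov, Treil and Volberg \cite{NRTV}. The main theorem of \cite{NRTV}, which
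is Theorem \ref{t:main} below, uses a bump $\bn_\Psi$ defined through
distribution functions. Its proof represents $T$ as an average of Haar shifts
and paraproducts, and estimates these by two Bellman functions on an
infinite-dimensional domain.

Two shorter routes are now available. Both begin by dominating $T$ by sparse
operators, for which Lerner and Ombrosi \cite{LO} have a short argument. The
first route \cite{CMP,Le1} continues with the H\"older inequality for
complementary Young functions and P\'erez's theorem \cite{P} on Orlicz maximal
operators. To reach Theorem \ref{t:main} one must also convert $\Psi$ into a
Young function and check P\'erez's condition for its complement. The second
route, due to Lacey and Spencer \cite{LS}, sorts the cubes by the entropy of the
weight and applies the weighted Carleson embedding theorem. One must then
compare entropy bumps with $\bn_\Psi$, which Treil and Volberg \cite{TV} do
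under an extra convexity assumption on $\Psi$. Recently Zhou \cite{Z} proved the
stronger separated bump theorem, by a considerably longer argument based on
testing conditions.

\subsection{What is done in this note}
We prove Theorem \ref{t:main} with no extra assumptions on the bumps, the
weights or the operator.

\begin{itemize}
\item The weighted part of the proof consists of a change of variable
(Lemma \ref{l:LB}), the Cauchy--Schwarz inequality, and one identity between
level sets (Section \ref{s:embed}). These replace all the Orlicz space theory of
the first route, and the entropy and Carleson embedding arguments of the second.
The integral $\int_0^1 ds/(s\Psi(s))$ in the hypothesis arises directly, as the
integral of the weak type bound $1/s$.

\item The unweighted part (Section \ref{s:unw}) uses one generation of stopping
cubes and an inequality of the form $\beta\le\beta/2$. We quote no
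representation or domination theorem, and need neither sparse families nor
shifted or random lattices.

\item The same argument gives the Orlicz form of the conjecture and a version
for $1<p<\infty$ (Section \ref{s:rem}).
\end{itemize}

Several ideas are borrowed. The plan of bounding the bilinear form by products
of averages over a common cube, and then splitting off the weights, is that of
Cruz-Uribe, Martell and P\'erez \cite{CMP} and Lerner \cite{Le1}. Theorem
\ref{t:unw} is a known form of sparse domination. Its stopping step, Lemma
\ref{l:stop}, is taken from \cite[Section 2]{LO}, and the absorption that
follows is familiar from proofs of the John--Nirenberg inequality. Theorem
\ref{t:embed} plays the role of P\'erez's theorem. The operators $m_s$ in its
proof go back to John and to Str\"omberg \cite{S}; they are integrated in $s$ to
bound a maximal function by Lerner and P\'erez \cite{LP}, and related
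rearrangement estimates appear in \cite{LN}. A square root substitution like
that of Lemma \ref{l:LB} is used, for another purpose, in \cite{Le2}. Our
contribution is to observe that, after Lemma \ref{l:LB}, the operators $m_s$ do
all the weighted work in a few lines.

\subsection{Distribution functions and rearrangements}
For a weight $w$ and a cube $I$, the normalized distribution function and the
decreasing rearrangement are
\[
N_I^w(t)=\La\1_{\{w>t\}}\Ra_I,\qquad
w_I^*(s)=\inf\{t\ge0: N_I^w(t)\le s\},
\]
where $t\ge 0$ and $0<s<1$. Since $N_I^w$ is decreasing and right continuous,
\begin{equation}\label{inverse}
w_I^*(s)>t\quad\Longleftrightarrow\quad N_I^w(t)>s .
\end{equation}
We will use the Hardy--Littlewood inequality
\begin{equation}\label{HL}
\La ab\Ra_I\le\int_0^1 a_I^*(s)\,b_I^*(s)\,ds,\qquad a,b\ge0 .
\end{equation}
For indicators it says that $|A\cap B|\le\min\{|A|,|B|\}$, and the general case
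follows by integrating over the level sets of $a$ and $b$.

\subsubsection{A lower bound for the bump}
For a positive measurable function $\psi$ on $(0,1)$ put
\[
\kappa(\psi)=\int_0^1\frac{ds}{s\psi(s)},\qquad
\br_\psi(w,I)=\int_0^1 w_I^*(s)\psi(s)\,ds .
\]
Call $\Psi:(0,1]\to(0,\infty)$ \emph{admissible} if $\Psi$ is decreasing,
$s\Psi(s)$ is increasing (neither need be strict), and $\kappa(\Psi)<\infty$.
The bump introduced in \cite{NRTV} is
\[
\bn_\Psi(N)=\int_0^\infty N(t)\Psi(N(t))\,dt,
\]
where the integrand is $0$ if $N(t)=0$.

\begin{lm}\label{l:LB}
Let $\Psi$ be admissible and let $\psi(s)=\Psi(\sqrt s)$. Then
\[
\kappa(\psi)=2\kappa(\Psi),\qquad \br_\psi(w,I)\le 2\,\bn_\Psi(N_I^w).
\]
\end{lm}

\begin{proof}
The identity is the substitution $s=r^2$. For $0<s\le r\le1$ the two
monotonicity assumptions give
$\sqrt s\,\Psi(\sqrt s)\le\sqrt r\,\Psi(\sqrt r)\le\sqrt r\,\Psi(r)$. Dividing
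by $\sqrt s$ and integrating, we get $\int_0^r\psi(s)\,ds\le2r\Psi(r)$. So by
\eqref{inverse}
\[
\br_\psi(w,I)=\int_0^\infty\int_0^{N_I^w(t)}\psi(s)\,ds\,dt
\le2\,\bn_\Psi(N_I^w).\qedhere
\]
\end{proof}

\subsubsection{Examples}
For the logarithmic bumps $\Psi(s)=(\alpha+\ln(1/s))^\alpha$, $\alpha>1$, the
functions $\psi$ and $\Psi$ are comparable. The admissible function
$\Psi(s)=1/s$ shows why the square root is taken. Here
$\bn_\Psi(N_I^w)=\|w\|_{L^\infty(I)}$, whereas $\br_\Psi(w,I)$ is infinite
unless $w=0$ a.e.\ on $I$.

\subsection{Main result}

\begin{thm}[Nazarov--Reznikov--Treil--Volberg]\label{t:main}
Let $\Psi_1$, $\Psi_2$ be admissible, and let $v$, $w$ be weights with
\begin{equation}\label{bump}
A:=\sup_I\,\bn_{\Psi_1}(N_I^v)\,\bn_{\Psi_2}(N_I^w)<\infty,
\end{equation}
where $I$ runs over all cubes. Then every \cz operator $T$ satisfies
\[
\|M_{v^{1/2}}TM_{w^{1/2}}\|_{L^2\to L^2}
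\le C(d,T)\bigl(A\,\kappa(\Psi_1)\,\kappa(\Psi_2)\bigr)^{1/2}.
\]
\end{thm}

\section{Reductions: an embedding theorem and an unweighted estimate}

\subsection{General setup}
Cubes are open, with sides parallel to the axes. We write $\ell(I)$ for the side
length of $I$, and $3I$ for the concentric cube of side $3\ell(I)$. The
Hardy--Littlewood maximal function is $\cM U(x)=\sup_{I\ni x}\La|U|\Ra_I$.
Constants $C$, $C_1$, $C_2$ depend only on $d$ and $T$.

A \cz operator is a bounded linear operator $T$ on $L^2(\R^d)$ such that, for
compactly supported $U$, one has $TU(x)=\int K(x,z)U(z)\,dz$ a.e.\ off the
support of $U$. The kernel satisfies $|K(x,z)|\le C|x-z|^{-d}$ and, for some
$\delta>0$,
\[
|K(x,z)-K(y,z)|+|K(z,x)-K(z,y)|\le C\frac{|x-y|^\delta}{|y-z|^{d+\delta}}
\quad\text{if } 2|x-y|<|y-z| .
\]
We take from the textbooks (see \cite[Chapters 2 and 5]{D}) the weak type
estimates
\begin{equation}\label{weak}
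|\{\cM U>t\}|\le\frac Ct\|U\|_1,\qquad |\{|TU|>t\}|\le\frac Ct\|U\|_1,
\end{equation}
valid for $U\in L^1\cap L^2$ and $t>0$.

If $x,y$ lie in a cube $J$ and $z\notin3J$, then
$|K(x,z)-K(y,z)|\le C\ell(J)^\delta|y-z|^{-d-\delta}$. This follows from the
smoothness of $K$ when $|y-z|>2\sqrt d\,\ell(J)$, and from its size otherwise.
Summing over the annuli $|y-z|\approx2^k\ell(J)$, $k\ge 0$, we see that for
every compactly supported $U\in L^2$ vanishing on $3J$,
\begin{equation}\label{osc}
|TU(x)-TU(y)|\le C\cM U(y)\qquad\text{for a.e. }x,y\in J .
\end{equation}

\subsection{Reduction to two theorems}\label{s:red}
The first theorem involves no singular integral, and the second no weight.

\begin{thm}\label{t:embed}
Let $\kappa(\psi)<\infty$. For every $f\in L^2$ there is a function $H_f\ge0$
with $\int H_f\le C(d)\kappa(\psi)\|f\|_2^2$ such that
\[
\La|f|w^{1/2}\Ra_I^2\le\br_\psi(w,I)\,H_f(x),\qquad x\in I,
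\]
for all weights $w$ and cubes $I$ with $0<\br_\psi(w,I)<\infty$.
\end{thm}

\begin{thm}\label{t:unw}
Let $F$, $G$ be bounded and compactly supported. Suppose that $H\in L^1$
satisfies, for every cube $I$,
\begin{equation}\label{major}
\La|F|\Ra_I\La|G|\Ra_I\le H\qquad\text{a.e.\ on } I .
\end{equation}
Then $\int|TF|\,|G|\le C\int H$.
\end{thm}

Let us deduce Theorem \ref{t:main}. Take $f,g\in L^2$ such that $F=fw^{1/2}$ and
$G=gv^{1/2}$ are bounded and compactly supported. Let $H_f$ and $H_g$ be given
by Theorem \ref{t:embed} with $\psi(s)=\Psi_2(\sqrt s)$ and
$\psi(s)=\Psi_1(\sqrt s)$ respectively. Then \eqref{major} holds with
\[
H=2(AH_fH_g)^{1/2}.
\]
Indeed, if one of the weights vanishes a.e.\ on $I$, the left side of
\eqref{major} is zero. Otherwise both factors in \eqref{bump} are positive,
hence finite, and we apply Theorem \ref{t:embed} and Lemma \ref{l:LB}. Now
Theorem \ref{t:unw} and the Cauchy--Schwarz inequality give
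\[
\int|v^{1/2}T(fw^{1/2})|\,|g|
\le C\bigl(A\,\kappa(\Psi_1)\,\kappa(\Psi_2)\bigr)^{1/2}\|f\|_2\|g\|_2 .
\]
By truncation and Fatou's lemma this extends to all $g\in L^2$ and all
$f\in L^2$ with $fw^{1/2}\in L^2$. Such $f$ are dense in $L^2$, and the theorem
follows. \hfill\qed

\section{Proof of (the Embedding) Theorem \ref{t:embed}}\label{s:embed}

Let $h=|f|^2$, and define
\[
m_sh(x)=\sup_{I\ni x}h_I^*(s),\qquad
H_f(x)=\int_0^1m_sh(x)\,\frac{ds}{\psi(s)} .
\]
By \eqref{HL} and the Cauchy--Schwarz inequality, for $x\in I$
\[
\La|f|w^{1/2}\Ra_I^2\le\Bigl(\int_0^1\sqrt{w_I^*h_I^*}\,ds\Bigr)^2
\le\int_0^1w_I^*\psi\,ds\int_0^1\frac{h_I^*}{\psi}\,ds
\le\br_\psi(w,I)\,H_f(x).
\]
To estimate $\int H_f$, note that by \eqref{inverse}
\[
\{m_sh>t\}=\{\cM\1_{\{h>t\}}>s\}.
\]
In particular $m_sh(x)$ is measurable in $(s,x)$. By \eqref{weak} the set on the
right has measure at most $Cs^{-1}|\{h>t\}|$. Integration in $t$ gives
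$\int m_sh\le Cs^{-1}\int h$, and integration against $ds/\psi(s)$ then gives
$\int H_f\le C\kappa(\psi)\int h$. \hfill\qed

\section{Proof of (the Unweighted) Theorem \ref{t:unw}}\label{s:unw}

\subsection{The main inequality}
For a cube $I$ write $F_I=F\1_{3I}$ and $a_I=\La|F|\Ra_{3I}$.

\begin{lm}[Lerner--Ombrosi]\label{l:stop}
Every cube $I$ contains a family $\cJ$ of disjoint cubes such that
$\sum_{J\in\cJ}|J|\le|I|/2$ and
\begin{equation}\label{mainineq}
|TF_I|\le C_1a_I+\sum_{J\in\cJ}\1_J|TF_J|\qquad\text{a.e.\ on } I .
\end{equation}
\end{lm}

\begin{proof}
By \eqref{weak} we can fix $\lambda=\lambda(d,T)$ so that for every cube $Q$ the
set
\[
\Omega_Q=\{x\in Q:|TF_Q(x)|+\cM F_Q(x)>\lambda a_Q\}
\]
has measure at most $2^{-d-2}|Q|$. Let $\cJ$ consist of the maximal dyadic
subcubes $J$ of $I$ with $|J\cap\Omega_I|>2^{-d-1}|J|$. Their total measure is
at most $2^{d+1}|\Omega_I|\le|I|/2$. They cover almost all of $\Omega_I$ by the
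Lebesgue density theorem, so $|TF_I|\le\lambda a_I$ a.e.\ on the rest of $I$.

Let $J\in\cJ$. Then $J\ne I$, and the parent of $J$ fails the selection
condition, so $|J\cap\Omega_I|\le|J|/2$. Hence
$J\setminus(\Omega_I\cup\Omega_J)$ has positive measure. For $y$ in this set we
have $a_J\le\cM F_I(y)\le\lambda a_I$, because $3J\subset3I$. Applying
\eqref{osc} to $U=F_I-F_J$ and a suitable such $y$, we get for a.e.\ $x\in J$
\begin{align*}
|TF_I(x)-TF_J(x)|&\le|TF_I(y)|+|TF_J(y)|+C\cM F_I(y)\\
&\le(\lambda+\lambda^2+C\lambda)\,a_I .\qedhere
\end{align*}
\end{proof}

\subsection{From the main inequality to Theorem \ref{t:unw}}
The set $E=I\setminus\bigcup_{J\in\cJ}J$ has measure at least $|I|/2$. So
\eqref{major}, applied to the cube $3I$, gives
\[
C_1a_I\int_I|G|\le3^dC_1|I|\,\La|F|\Ra_{3I}\La|G|\Ra_{3I}\le C_2\int_EH,
\]
with $C_2=2\cdot3^dC_1$. Multiplying \eqref{mainineq} by $|G|$ and integrating
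over $I$, we therefore obtain
\begin{equation}\label{subadd}
D(I)\le\sum_{J\in\cJ}D(J),\qquad\text{where}\quad
D(Q):=\int_Q\bigl(|TF_Q|\,|G|-C_2H\bigr).
\end{equation}
Let $\beta\ge0$ be the least constant such that $D(Q)\le\beta|Q|$ for all cubes
$Q$. It is finite, since the $L^2$ boundedness of $T$ gives
$\int_Q|TF_Q|\,|G|\le C\|F\|_\infty\|G\|_\infty|Q|$. By \eqref{subadd},
$D(I)\le\beta|I|/2$ for every $I$. Thus $\beta\le\beta/2$, and $\beta=0$.

For a cube $I$ containing the supports of $F$ and $G$, the inequality $D(I)\le0$
gives $\int|TF|\,|G|\le C_2\int H$. \hfill\qed

\section{Concluding remarks}\label{s:rem}

The proof of Theorem \ref{t:main} is complete, and does not depend on what
follows.

\subsection{Orlicz bumps}
The argument of Section \ref{s:red} needs only that
\begin{equation}\label{rbump}
\sup_I\,\br_{\psi_1}(v,I)\,\br_{\psi_2}(w,I)<\infty
\end{equation}
for some $\psi_1$, $\psi_2$ with $\kappa(\psi_i)<\infty$. This covers the bump
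conjecture in its original form. Let $\Phi$ be a Young function with
$\int^\infty dt/\Phi(t)<\infty$, and let
$\|w\|_{L^\Phi(I)}=\inf\{\lambda>0:\La\Phi(w/\lambda)\Ra_I\le1\}$. After a
dilation of $\Phi$ we may assume that $\Phi(1)>0$. Put
\[
\psi(s)=\min\{s^{1/2}\Phi(s^{-1/2}),\,s^{-1/4}\},\qquad\text{so that}\quad
\kappa(\psi)\le2\int_1^\infty\frac{dt}{\Phi(t)}+4 .
\]
Since $\Phi(t)/t$ increases, $t\psi(s)\le\Phi(t)$ for $t\ge s^{-1/2}$, while
$t\psi(s)\le s^{-3/4}$ for smaller $t$. Taking $t=w_I^*(s)/\lambda$ and
integrating in $s$, we get $\br_\psi(w,I)\le5\|w\|_{L^\Phi(I)}$. So for two such
Young functions the condition
$\sup_I\|v\|_{L^{\Phi_1}(I)}\|w\|_{L^{\Phi_2}(I)}<\infty$ implies \eqref{rbump}.

\subsection{Other exponents}
Let $1<p<\infty$ and $1/p+1/p'=1$. In Section \ref{s:embed} take $h=|f|^p$ and
use H\"older's inequality. This gives, for $x\in I$,
\[
\La|f|w^{1/p'}\Ra_I\le\br_{\psi^{p'-1}}(w,I)^{1/p'}H_f(x)^{1/p},\qquad
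\int H_f\le C\kappa(\psi)\|f\|_p^p .
\]
Treating $g\in L^{p'}$ in the same way and applying Theorem \ref{t:unw}, we find
that $M_{v^{1/p}}TM_{w^{1/p'}}$ is bounded in $L^p$ whenever
$\kappa(\psi_1),\kappa(\psi_2)<\infty$ and
\[
\sup_I\,\br_{\psi_1^{p-1}}(v,I)^{1/p}\,\br_{\psi_2^{p'-1}}(w,I)^{1/p'}<\infty .
\]
This is a rearrangement version of Lerner's theorem \cite{Le1}.

\subsection{Limits of the method}
Besides its main theorem, \cite{NRTV} contains estimates for Haar shifts and
paraproducts over non-homogeneous filtrations. We do not need these and have not
reproved them. Our argument bumps both weights on the same cube, so it does not
give the separated bump theorem of \cite{Z}.

\end{document}
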